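\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\maps}{\colon}
\newcommand{\rev}{\rightleftharpoons}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf Multistationarity Is Universal at Deficiency One \\}
\vspace{0.3cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A central problem of reaction network theory is to tell, from the network alone, whether some choice of rate constants gives more than one steady state. For networks of deficiency zero this never happens. Here we show that at deficiency one the problem already has the full difficulty of solving polynomial inequalities. Every open semialgebraic condition on ratios of rate constants is the exact condition under which some weakly reversible, bimolecular, mass-conserving network of deficiency one can be made multistationary, or bistable. Deciding either property is complete for the existential theory of the reals, and in particular NP-hard. The proof glues together three open reaction networks whose `black boxes' can be computed for all rate constants. We then disprove the Nondegeneracy Conjecture of Joshi and Shiu: for every $k \ge 3$ there is a bimolecular network whose greatest number of steady states is $k$, but which never has more than two nondegenerate ones.
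\end{abstract}

\section{Introduction}
\label{sec:intro}

In the early 1970s, Horn, Jackson and Feinberg discovered that the number of steady states of a chemical system can sometimes be read off from its list of reactions \cite{FeinbergBook,HornJackson}. For example, under the law of mass action the network
\[ A + B \rev C \]
has exactly one positive steady state once its conserved quantities are fixed, whatever its rate constants may be. Edelstein's network \cite{Edelstein}
\[ A \rev 2A \qquad\qquad A + B \rev C \rev B \]
behaves differently. For suitable rate constants it has several positive steady states with the same conserved quantity, so it is called `multistationary'. Two of them can be stable, so it is also `bistable', and can serve as a switch.

These examples are distinguished by a natural number called the `deficiency', which is zero for the first and one for the second. Both are `weakly reversible', meaning that every reaction lies on a directed cycle. The Deficiency Zero Theorem says that all weakly reversible networks of deficiency zero behave like the first example.

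Fifty years of work have gone into finding a criterion that covers more networks; see \cite{JoshiShiuSurvey} for a survey. Feinberg's Deficiency One Algorithm \cite{Feinberg1995} decides multistationarity for networks of deficiency one that are `regular', by reducing it to a choice among systems of linear inequalities. Ellison \cite{Ellison} and Ji \cite{Ji} extended this method, although nonlinear conditions can then appear. Other criteria rule out multistationarity using determinants, or cycles in the Petri net \cite{BanajiCraciun,CraciunFeinberg}. For a large class of networks, Conradi, Feliu, Mincheva and Wiuf \cite{CFMW} reduce the problem to the sign of one polynomial. When Baez and Pollard introduced their black-boxing functor for open reaction networks, they singled out this problem as one that open networks should illuminate \cite[Sec.\ 8]{BaezPollard}.

In this paper we use open networks to determine how complicated a complete criterion must be. Consider the weakly reversible networks of deficiency one in which every reaction has the form
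\[ A + B \longrightarrow C + D, \]
with the four species not necessarily distinct. Such networks conserve the total number of molecules. We prove two things about them.
\begin{itemize}
\item \emph{Every possible answer occurs} (Theorem \ref{thm:universal}). Take any condition on positive numbers $x_1, \dots, x_n$ built from strict polynomial inequalities with rational coefficients, using `and' and `or'. There is a network in our class, with $n$ designated ratios of rate constants, that can be made bistable when these ratios obey the condition, and has a unique steady state in each compatibility class when they do not.
\item \emph{Multistationarity and bistability are $\ER$-complete} (Theorem \ref{thm:complete}). That is, each is equivalent, under polynomial-time reductions, to deciding whether an arbitrary system of polynomial equations and inequalities has a real solution.
\end{itemize}
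Thus no criterion for multistationarity can be both complete and computable in polynomial time, unless $\mathrm{P} = \mathrm{NP}$. Nor can multistationarity always be certified by a short, efficiently checkable witness, such as a subgraph or a solution of linear inequalities, unless $\mathrm{NP} = \ER$. In particular, under that proviso the Deficiency One Algorithm has no extension of the same kind to all networks of deficiency one. Our results are analogues of Mn\"ev's universality theorem for configurations of points and lines \cite{Mnev}. We know of no earlier theorem of this sort for multistationarity, in any class of networks.

The difficulty is that a network cannot set its own rate constants. It is easy to encode a polynomial in carefully chosen rates, but we must exclude unwanted steady states for \emph{all} rates. So we store the polynomial in the stoichiometry, using a feedback loop of three open networks:
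\[ \textrm{pump} \stackrel{J}{\longrightarrow} \textrm{linear network} \stackrel{X}{\longrightarrow} \textrm{sensor} \stackrel{C}{\longrightarrow} \textrm{pump}. \]
The pump drives a single current $J$, which accounts for the one unit of deficiency. The linear network responds with concentrations $X$ proportional to $F_e + hJ$, where $h$ is a small integer and $F$ is a flow on a graph. The rate constants choose $F$, but they cannot alter the fact that it is conserved at each vertex. The sensor computes a monomial in these concentrations, which sets the amount of a catalyst $C$ for the pump. We choose its exponents so that the gain around the loop can exceed $1$ precisely when a given quartic form is negative.

We also settle a question about counting steady states. Methods for passing from a small network to a larger one generally require steady states that are `nondegenerate'. The Nondegeneracy Conjecture of Joshi and Shiu \cite{JoshiShiu} asserts that this costs nothing: if the greatest number of positive steady states a network admits is finite, it is attained by nondegenerate ones. This is known for various small networks \cite{JoshiShiu,ShiuDeWolff} and for networks of rank one \cite{LinTangZhang}, and Feliu, Henriksson and Pascual-Escudero \cite{FHP} give conditions under which two steady states can be made nondegenerate. Theorem \ref{thm:degenerate} shows that the conjecture is false, by an arbitrarily large margin.

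Section \ref{sec:steady} sets up our terminology. In Section \ref{sec:circulations} we translate polynomial inequalities into questions about flows on graphs. In Section \ref{sec:open} we introduce the three open networks and black-box them, and in Section \ref{sec:universal} we glue them together and prove the main theorems. Section \ref{sec:degenerate} treats the Nondegeneracy Conjecture, and Section \ref{sec:conclusions} compares our results with related work. Appendix \ref{sec:appendix} states the outside results we use.

\section{Steady states and deficiency}
\label{sec:steady}

We use the notation of \cite{BaezPollard}. A \define{reaction network} $(S,T,s,t)$ has a finite set $S$ of species, a finite set $T$ of reactions, and source and target maps $s,t \maps T \to \N^S$. Let $K \subseteq \N^S$ be the set of sources and targets, called \define{complexes}. Rate constants $r \maps T \to (0,\infty)$ give the \define{rate equation}
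\[ \dot c = v(c) = \sum_{\tau \in T} r(\tau)\, c^{s(\tau)} \, (t(\tau) - s(\tau)). \]
We call $r(\tau) c^{s(\tau)}$ the \define{flux} of $\tau$. The \define{current} of a pair of opposite reactions is the forward flux minus the backward flux. We write a species and its concentration with the same letter.

The vectors $t(\tau) - s(\tau)$ span a subspace $\Gamma \subseteq \R^S$. The nonempty intersections of its translates with $(0,\infty)^S$ are the \define{compatibility classes}. If $\Gamma = \R^S$ there is just one class, and we call the network \define{full}.

\begin{defn}
A \define{steady state} is a point $c \in (0,\infty)^S$ with $v(c) = 0$. It is \define{nondegenerate} if $dv_c \maps \Gamma \to \Gamma$ is invertible, and \define{stable} if this map is \define{Hurwitz}, meaning that all its eigenvalues have negative real part. A network is \define{multistationary} if for some rate constants it has two steady states in one compatibility class. Its \define{bistability region} is the set of rate constants giving two stable steady states in one class, and it is \define{bistable} if this region is nonempty.
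\end{defn}

\noindent
Note that all our steady states are positive.

Define linear maps $\mathsf{N} \maps \R^T \to \R^S$ and $\partial \maps \R^T \to \R^K$ by sending each reaction to its target minus its source, computed in $\R^S$ and in the free vector space on $K$, respectively. Then $\ker \partial \subseteq \ker \mathsf{N}$.

\begin{defn}
The \define{deficiency} of a network is $\dim \ker \mathsf{N} - \dim \ker \partial$. The network is \define{weakly reversible} if each reaction lies on a directed cycle of reactions, and \define{bimolecular} if each complex has at most two molecules.
\end{defn}

\noindent
By rank and nullity, this agrees with the usual formula for the deficiency: the number of complexes, minus the number of connected components, minus $\dim \Gamma$.

We shall need a familiar freedom in the choice of units \cite{Clarke}.

\begin{lem}
\label{lem:rescale}
Let $d \in (0,\infty)^S$ and $D = \mathrm{diag}(d)$. The change of variables $c \mapsto Dc$ carries the rate equation with rate constants $r(\tau) d^{s(\tau)}$ to the equation $\dot c = D v(c)$, where $v$ is defined using $r$.
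\end{lem}

\begin{proof}
This follows from $r(\tau) d^{s(\tau)} c^{s(\tau)} = r(\tau) (Dc)^{s(\tau)}$.
\end{proof}

\noindent
So we may speed up or slow down the equation for any species, changing only the rate constants of reactions that have this species in their source.

\section{Polynomials versus circulations}
\label{sec:circulations}

By an \define{open semialgebraic set} we mean a finite union of sets of the form $\{g_1 > 0, \dots, g_m > 0\}$, where the $g_i$ are polynomials with rational coefficients. We first replace such a set by one quartic inequality. The idea of combining approximate equations into a single strict inequality is known in complexity theory; compare Schaefer and \v{S}tefankovi\v{c} \cite{SS2024}.

\begin{lem}
\label{lem:quartic}
For any open semialgebraic set $Z \subseteq (0,\infty)^n$ there is a homogeneous quartic polynomial $Q(x_0,x,y)$ with rational coefficients such that, for $x \in (0,\infty)^n$,
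\[ x \in Z \iff Q(1,x,y) < 0 \textrm{ for some positive vector } y. \]
If $Z$ is given by one system $g_1 > 0, \dots, g_m > 0$ of bounded degree, then $Q$ can be computed in polynomial time.
\end{lem}

\begin{proof}
It suffices to find a polynomial $q(x,y)$ of degree at most four with this property, and then homogenize it. Suppose first that $Z$ is given by one system. Put $x_0 = 1$, $\sigma = x_0 + \cdots + x_n$ and $z_j^* = x_j/\sigma$. Then $g_i(x)$ has the same sign as a homogenization of $g_i$, of positive degree, evaluated at $z_0^*, \dots, z_n^*$. Extend this list to $z_0^*, \dots, z_p^*$, each new entry being a product $z_k^* = z_a^* z_b^*$ of earlier ones, until it includes all monomials of these homogenizations. All entries lie in $(0,1]$, and $g_i(x)$ has the sign of $\lambda_i(z^*)$ for some linear form $\lambda_i$. Let $B \ge 1$ be an integer bounding the sum of the absolute values of the coefficients of each $\lambda_i$, and let $\delta = 1/(4^{p+1}B)$.

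Take $y = (z_0, \dots, z_p, u, u_0, \dots, u_m)$. Let $q$ be $-\delta^2 u^2$ plus the sum of the squares of the residuals
\[ \sigma z_j - x_j, \qquad z_k - z_a z_b, \qquad 1 - u - u_0, \qquad \lambda_i(z) - u - u_i, \]
where $0 \le j \le n < k \le p$ and $1 \le i \le m$. If $x \in Z$, we can make all residuals vanish by taking $z = z^*$ and $u$ small, and then $q < 0$.

Conversely, suppose $q < 0$ with $y$ positive. Each residual is less than $\delta u$ in absolute value, so the third gives $u < 2$. We claim that
\[ |z_k - z_k^*| \le 4^k \delta u \le 1 . \]
For $k \le n$ this holds because $\sigma \ge 1$. If $z_a$ and $z_b$ have errors at most $\Delta \le 1$, their product has error at most $3\Delta$, so the claim follows by induction. Hence $\lambda_i(z^*) > u - \delta u - u/4 > 0$ for all $i$, and $x \in Z$.

Finally, let $Z$ be a union of sets for which we have found polynomials $q_a(x,y_a)$. Then $x \in Z$ if and only if $\sum_a \mu_a q_a(x,y_a) < 0$ for some positive $\mu_a$ and $y_a$. Apply the first part to this one inequality in all the variables $x, y_a, \mu_a$.
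\end{proof}

A \define{circulation} on a directed multigraph assigns a number $f_e$ to each edge $e$, in such a way that inflow equals outflow at every vertex. The next lemma is the key step. It expresses the sign of a quartic form using only conservation of flow and the functions $y/(y+h)$, which mass action supplies for free.

\begin{lem}
\label{lem:circulation}
From a quartic form $Q(x_1, \dots, x_n)$ with rational coefficients one can compute in polynomial time:
\begin{itemize}
\item a strongly connected directed multigraph $G$, with edge set $E$ and a vertex $0$ that lies on every directed cycle and has outgoing edges $e_1, \dots, e_n$,
\item integers $w_{e,h}$, for $e \in E$ and $1 \le h \le 5$, whose sum $W$ is at least $2$,
\end{itemize}
such that the function
\[ \Theta(f) = \sum_{e \in E} \sum_{h=1}^5 w_{e,h} \, \frac{f_e}{f_e + h} \]
has these properties:
\begin{enumerate}
\item[(i)] $\Theta(f) > 0$ for every positive circulation $f$ with $Q(f_{e_1}, \dots, f_{e_n}) \ge 0$.
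\item[(ii)] $\Theta(f) > 0$ whenever $f_e < -5$ for all $e$.
\item[(iii)] If $x$ is positive and $Q(x) < 0$, there is a positive circulation $F$ with $F_{e_j} = x_j$ such that $\Theta(\lambda F)$ is negative for some $\lambda > 0$, but positive for all sufficiently small $\lambda > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying the identity
\[ 24\, y_1 y_2 y_3 y_4 = \sum_{\emptyset \ne I \subseteq \{1,2,3,4\}} (-1)^{|I|} \Big( \sum_{i \in I} y_i \Big)^4 \]
to each monomial, write $Q = \sum_l q_l (\sum_{j \in I_l} x_j)^4$, where each $I_l$ is a nonempty multiset of at most four indices. By adding terms with $q_l = 0$, arrange that every index occurs the same total number $m \ge 2$ of times. The graph $G$ has vertices $0$, $a_j$ and $b_l$. It has edges $e_j \maps 0 \to a_j$ and $e'_l \maps b_l \to 0$, and one `middle' edge $a_j \to b_l$ for each occurrence of $j$ in $I_l$.

We first solve the problem approximately, with a polynomial $p_e$ on each edge:
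\[ p_{e_j}(y) = -y^2/m, \qquad p_e(y) = y^2 \textrm{ on middle edges}, \qquad p_{e'_l}(y) = m^4 q_l \, y^4 . \]
Let $f$ be a positive circulation, and put $x_j = f_{e_j}$ and $\mu = \max_e f_e$. By conservation at the vertices $a_j$, the quadratic terms in $\sum_e p_e(f_e)$ add up to
\[ V(f) = \sum_j \; \sum_{e \textrm{ leaving } a_j} (f_e - x_j/m)^2 . \]
Let $\bar f$ be the circulation that splits each $x_j$ evenly among the edges leaving $a_j$. Then $V(\bar f) = 0$ and $\sum_e p_e(\bar f_e) = Q(x)$. On the edge $e'_l$, the values of $f$ and $\bar f$ are at most $4\mu$ and differ by at most $4 \sqrt{V(f)}$. So, with $\Lambda_1 = 512\, m^4 \sum_l |q_l|$,
\begin{equation}
\label{eq:penalty}
\sum_e p_e(f_e) \; \ge \; V(f) + Q(x) - 2 \Lambda_1 \mu^3 \sqrt{V(f)} \; \ge \; Q(x) - \Lambda_1^2 \mu^6 .
\end{equation}

Next we pass to rational functions, adding a term of order five that absorbs all the errors. Let $\Pi(y) = (y+1) \cdots (y+5)$. Let $P_e$ consist of the terms of degree at most four in $p_e \Pi$. Let $\Lambda_2$ be the sum of the absolute values of all coefficients of all the polynomials $p_e \Pi$. Choose an integer $\Lambda > 720(\Lambda_1^2 + \Lambda_2)$ and set
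\[ \rho_e(y) = \frac{P_e(y) + \Lambda y^5}{\Pi(y)} . \]
Thus $\rho_e(y) = p_e(y) + O(y^5)$ as $y \to 0$. Since $\rho_e(0) = 0$, partial fractions give $\rho_e(y) = \sum_h w_{e,h}\, y/(y+h)$ with rational $w_{e,h}$, and $\sum_h w_{e,h} = \Lambda$. We check (i)--(iii) for $\Theta(f) = \sum_e \rho_e(f_e)$. Multiplying by a common denominator then gives the required integers, which have polynomially many digits.

For (i), note that $y^5/\Pi(y) \ge \min(y,1)^5/720$ for $y > 0$. If $\mu \le 1$, then $\sum_e |p_e(f_e) - P_e(f_e)/\Pi(f_e)| \le \Lambda_2 \mu^5$, so \eqref{eq:penalty} gives
\[ \Theta(f) \ge Q(x) + (\Lambda/720 - \Lambda_1^2 - \Lambda_2)\, \mu^5 > 0 . \]
If $\mu \ge 1$, we use $y^i \le \Pi(y)$ for $i \le 4$ to get $\Theta(f) \ge \Lambda/720 - \Lambda_2 > 0$.

For (ii), if $y < -5$ then $|P_e(y)| < \Lambda |y|^5$, so the numerator and denominator of $\rho_e(y)$ are both negative.

For (iii), we have $\Theta(\lambda \bar f) = \lambda^4 Q(x) + O(\lambda^5)$, which is negative for some $\lambda = \lambda_0 > 0$. Let $F$ split the $x_j$ slightly unevenly, so that $V(F) > 0$ but still $\Theta(\lambda_0 F) < 0$. Then $\Theta(\lambda F) = \lambda^2 V(F) + O(\lambda^4)$ is positive for small $\lambda$.
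\end{proof}

\section{Three open reaction networks}
\label{sec:open}

An open reaction network is a network equipped with a cospan of finite sets \cite{BaezPollard}. All we need to remember of the cospan is the set of \define{boundary} species; the others are \define{internal}. A steady state of an open network is a positive $c$ such that $v(c)$ vanishes on the internal species. The remaining components of $v(c)$ are the rates at which it \define{produces} the boundary species. Its \define{black box} is the relation between these rates and the boundary concentrations.

When open networks are glued along their boundaries, their vector fields add. So a steady state of the resulting closed network consists of a steady state of each piece, such that the boundary concentrations agree and the production rates sum to zero.

For the rest of this section, fix $Q$ and the data given by Lemma \ref{lem:circulation}. Our boundary species will be $C$ and $X_{e,h}$, for $e \in E$ and $0 \le h \le 5$.

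\begin{defn}
The \define{linear network} has an internal species $A_a$ for each vertex $a \ne 0$ of $G$, and we let $A_0$ denote the empty complex. For each edge $e \maps a \to b$ it has the reactions
\[ A_a \to X_{e,1} \to X_{e,2} \to X_{e,3} \to X_{e,4} \to X_{e,5} \to X_{e,0} \to A_b . \]
We write $\tau_j$ for the reaction $A_0 \to X_{e_j,1}$.
\end{defn}

Its rate constants determine a positive circulation $F$ on $G$, as follows. Set $F_{e_j} = r(\tau_j)$. At each vertex $a \ne 0$, divide the incoming flow among the outgoing edges $e$ in proportion to the rate constants of $A_a \to X_{e,1}$. This is well defined because $G$ has no cycle avoiding $0$. Every positive circulation arises in this way.

\begin{lem}
\label{lem:linear}
Let $J \in \R$. The linear network has a steady state that consumes each of $X_{e,1}, \dots, X_{e,5}$ at rate $J$ and produces each $X_{e,0}$ at rate $5J$ if and only if $J > -\min_e F_e/5$. This steady state is unique, and
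\begin{equation}
\label{eq:linear}
X_{e,h} = \frac{F_e + hJ}{r_{e,h}} \qquad (0 \le h \le 5),
\end{equation}
where $r_{e,h}$ is the rate constant of the reaction leaving $X_{e,h}$.
\end{lem}

\begin{proof}
Let $\phi_e$ be the flux of $A_a \to X_{e,1}$. The conditions on the boundary species say that the flux leaving $X_{e,h}$ is $\phi_e + hJ$. In particular the flux arriving at $A_b$ is $\phi_e$. The conditions on the internal species then say that $\phi$ is a circulation. By mass action it obeys the rules defining $F$, so $\phi = F$. The fluxes determine the concentrations, which are positive precisely under the stated condition.
\end{proof}

Now list the pairs $(e,h)$ with $1 \le h \le 5$ in any order, as $i = 1, \dots, L$. If the $i$th pair is $(e,h)$, write $Y_i = X_{e,0}$ and $Z_i = X_{e,h}$.

\begin{defn}
The \define{pump} has internal species $U_1, \dots, U_L$ and reactions
\[ C \rev C + U_1, \qquad\qquad Y_i + U_i \rev Z_i + U_{i+1} \quad (1 \le i \le L), \]
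where $U_{L+1}$ denotes the empty complex. We call the forward rate constants $\alpha_0, \dots, \alpha_L$ and the backward ones $\beta_0, \dots, \beta_L$.
\end{defn}

\begin{lem}
\label{lem:pump}
In a steady state of the pump, all $L+1$ pairs of reactions carry the same current $J$. Thus the pump produces each of $X_{e,1}, \dots, X_{e,5}$ at rate $J$, consumes each $X_{e,0}$ at rate $5J$, and produces no $C$. Given $J$ and positive boundary concentrations, such a steady state exists if and only if
\begin{equation}
\label{eq:pump}
1 = \frac{J}{\alpha_0 C} + \sum_{i=1}^L \frac{J \, g_0 \cdots g_{i-1}}{\alpha_i Y_i} + g_0 \cdots g_L ,
\end{equation}
where $g_0 = \beta_0/\alpha_0$ and $g_i = \beta_i Z_i/(\alpha_i Y_i)$. It is then unique.
\end{lem}

\begin{proof}
The equation for $U_i$ says that two consecutive currents agree. With the convention $U_{L+1} = 1$, all the currents equal $J$ if and only if
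\[ 1 = \frac{J}{\alpha_0 C} + g_0 U_1, \qquad\qquad U_i = \frac{J}{\alpha_i Y_i} + g_i U_{i+1} . \]
These equations determine the $U_i$, and eliminating them gives \eqref{eq:pump}. The $U_i$ are automatically positive. For $J \ge 0$ we see this by working down from $U_{L+1}$, and for $J < 0$ by working up from $U_1$.
\end{proof}

Our third network should have the effect of the single reversible reaction $y^+ \rev y^-$, where
\[ y^+ = \sum_{w_{e,h} > 0} w_{e,h} X_{e,h}, \qquad\qquad y^- = W C + \sum_{w_{e,h} < 0} |w_{e,h}| X_{e,h} . \]
To stay bimolecular we assemble these complexes in stages.

Let $y$ be a complex with at least two molecules. A \define{binding network} for $y$ has new species $M_1, \dots, M_p$ and one pair of reactions $M' + M'' \rev M_i$ for each $i$, where $M'$ and $M''$ are old species or earlier new ones. The \define{content} of an old species is itself, and that of $M_i$ is the sum of the contents of $M'$ and $M''$. We require $M_p$ to have content $y$, and denote it by $[y]$. By repeated doubling, $p$ can be taken linear in the number of binary digits of $y$.

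Two facts about binding networks are immediate. First, the matrix giving the effect of the $p$ currents on $M_1, \dots, M_p$ is triangular with ones on the diagonal. Second, the currents all vanish if and only if each $M_i$ equals the monomial given by its content, times a positive constant that depends only on the ratios of forward to backward rate constants.

\begin{defn}
The \define{sensor} consists of binding networks for $y^+$ and $y^-$, with disjoint sets of new species, together with the reactions $[y^+] \rev [y^-]$. The new species are internal, and we denote them collectively by $M$.
\end{defn}

\begin{lem}
\label{lem:sensor}
The square matrix $\mathsf{B}$ giving the effect of the sensor's currents on the species $M$ and $C$ is invertible. A steady state of the sensor that produces no $C$ has all currents zero. Given positive boundary concentrations, such a steady state exists if and only if
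\begin{equation}
\label{eq:sensor}
C^W = \gamma \prod_{e,h} X_{e,h}^{w_{e,h}} ,
\end{equation}
and it is then unique. Here $\gamma > 0$ depends only on the ratios of forward to backward rate constants.
\end{lem}

\begin{proof}
Suppose some currents have no net effect on $M$ and $C$. Consider the total amount of $C$, counting what is contained in the species $M$. Binding conserves it, while $[y^+] \to [y^-]$ raises it by $W \ne 0$. So the current of this last pair is zero, and by triangularity so are the others. This proves the first two claims. The rest follows from the second fact above.
\end{proof}

\section{The universality theorem}
\label{sec:universal}

Let $R_Q$ be the closed network obtained by gluing the linear network, the pump and the sensor along their boundary species.

\begin{lem}
\label{lem:structure}
The network $R_Q$ is weakly reversible, bimolecular, full and of deficiency one. It can be computed from $Q$ in polynomial time.
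\end{lem}

\begin{proof}
The linear network is weakly reversible because $G$ is strongly connected, and the other two pieces are reversible. Bimolecularity and the time bound are clear from the construction. In the linear network every species is connected to the empty complex, so $\Gamma$ contains all the species $A$ and $X$. The pump then supplies the $U_i$, and by Lemma \ref{lem:sensor} the sensor supplies $M$ and $C$. So $R_Q$ is full.

Let $\phi \in \ker \mathsf{N}$, regarded as a vector of fluxes of either sign. Only the sensor affects $M$ and $C$, so its currents vanish. Only the pump affects the $U_i$, so its currents have a common value $J(\phi)$. If $J(\phi) = 0$, then $\phi$ balances at each species of the linear network, hence also at the empty complex, and so $\partial \phi = 0$. Conversely, if $\partial \phi = 0$ then $J(\phi) = 0$, because the complex $C + U_1$ occurs only in the pump's first pair of reactions. Finally, $J(\phi) = 1$ is attained by giving the reaction leaving $X_{e,h}$ flux $h$, and the other reactions of the linear network flux zero. So $\ker \partial$ has codimension one in $\ker \mathsf{N}$.
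\end{proof}

We can now compose the three black boxes. Equations \eqref{eq:linear} and \eqref{eq:sensor} express $X$ and $C$ as functions of $J > -\min_e F_e/5$. By Lemmas \ref{lem:linear}, \ref{lem:pump} and \ref{lem:sensor}, the steady states of $R_Q$ correspond bijectively to the values of $J$ in this range that solve \eqref{eq:pump}. Put
\[ \psi(J) = \frac{J}{C(J)} . \]
Since $W = \sum w_{e,h}$, for $J \ne 0$ we have
\begin{equation}
\label{eq:gain}
W \, \frac{d \log |\psi|}{d \log |J|} \; = \; \sum_{e,h} w_{e,h} \Big( 1 - \frac{hJ}{F_e + hJ} \Big) \; = \; \Theta(F/J) .
\end{equation}
This is how the quartic enters the chemistry.

\begin{lem}
\label{lem:unique}
If $Q(r(\tau_1), \dots, r(\tau_n)) \ge 0$, then $R_Q$ has exactly one steady state.
\end{lem}

\begin{proof}
If $J > 0$, then $F/J$ satisfies the hypothesis of Lemma \ref{lem:circulation}(i), since $Q$ is homogeneous. If $J < 0$, it satisfies that of Lemma \ref{lem:circulation}(ii). So by \eqref{eq:gain}, $|\psi|$ increases with $|J|$ on each side of zero. By \eqref{eq:linear} the $Y_i$ do not depend on $J$, while $g_1, \dots, g_L$ increase with $J$. The product $P(J) = g_0 \cdots g_L$ increases strictly from $0$ to $\infty$ over the allowed range of $J$.

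Equation \eqref{eq:pump} forces $1 - P(J)$ to have the sign of $J$. So any solution has the sign of $1 - P(0)$. If $P(0) = 1$, the only solution is $J = 0$. If $P(0) < 1$, the right side of \eqref{eq:pump} increases strictly from $P(0)$ to $\infty$ on $J \ge 0$, so there is exactly one solution. If $P(0) > 1$, we rewrite \eqref{eq:pump} for $J \le 0$ as
\[ 1 = \frac{1}{P} + \frac{|\psi|}{\alpha_0 P} + \sum_{i=1}^L \frac{|J|}{\alpha_i Y_i \, g_i \cdots g_L} . \]
The right side increases strictly with $|J|$, from $1/P(0)$ to $\infty$. Again there is exactly one solution.
\end{proof}

\begin{lem}
\label{lem:bistable}
If $x$ is positive and $Q(x) < 0$, then $R_Q$ has two stable steady states for some rate constants with $r(\tau_j) = x_j$.
\end{lem}

\begin{proof}
Choose the rates of the linear network to give the circulation $F$ of Lemma \ref{lem:circulation}(iii). Give all reactions of the sensor the same rate constant $\eta$. Then $\psi$ does not depend on $\eta$.

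On $(0,\infty)$ the function $\psi$ is positive, and it tends to $0$ as $J \to 0$. By \eqref{eq:gain} it has finitely many critical points, decreases somewhere, and increases for large $J$. So it has a strict local minimum. A regular value slightly above this minimum is crossed upward both before and after the minimum. Call such a value $\alpha_0$, so that there are $0 < J_1 < J_2$ with
\[ \psi(J_1) = \psi(J_2) = \alpha_0, \qquad \psi'(J_1) > 0, \qquad \psi'(J_2) > 0 . \]
Set the other $\alpha_i$ equal to $1$ and all the $\beta_i$ equal to $\eta$.

Multiply the equations for $M$ and $C$ by $1/\eta$. The resulting vector field $v_\eta$ extends smoothly to $\eta = 0$. In $v_0$ the pump is irreversible, and the sensor runs with unit rate constants but has no effect on $X$. Equation \eqref{eq:pump} reduces to $J = \alpha_0 C$, so $v_0$ has positive zeros corresponding to $J_1$ and $J_2$.

We apply block Gaussian elimination to the Jacobian of $v_0$ at either zero, in the order $U$, then $(A,X)$, then $M$, then $C$. We claim that all four pivots are Hurwitz.

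We have $\dot U_i = j_{i-1} - j_i$, with currents $j_0 = \alpha_0 C$ and $j_i = Y_i U_i$. So the first pivot is triangular with diagonal entries $-Y_i$. Eliminating $U$ sets the variation of every pump current equal to $\delta J = \alpha_0 \, \delta C$, so that $\delta \log J = \delta \log C$.

The second pivot is therefore the matrix of the linear network alone. Since $G$ has no cycle avoiding $0$, this is triangular in a suitable order, with negative diagonal. Eliminating $A$ and $X$ makes $\delta X$ the variation of \eqref{eq:linear} caused by $\delta J$. This does not involve $\delta M$.

For the sensor, let $\zeta = \delta \log (M,C)$. A pair of reactions with zero current, one-way flux $\phi$ and reaction vector $\nu$ has linearized current $-\phi \, \nu \cdot \delta \log c$. Since $\mathsf{B}$ is invertible, the linearized velocities of $M$ and $C$ are thus
\[ -\mathsf{H} (\zeta - \zeta^*), \qquad \mathsf{H} = \mathsf{B} \, \mathrm{diag}(\phi) \, \mathsf{B}^{T} , \]
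where $\zeta^*$ is the variation that would keep all currents zero, given $\delta X$. The matrix $\mathsf{H}$ is positive definite. The third pivot is $-\mathsf{H}_{MM} \, \mathrm{diag}(1/M)$, which is similar to a negative definite matrix.

Eliminating $M$ leaves $\delta \dot C = -\kappa (\zeta_C - \zeta^*_C)$, where $\kappa > 0$ is the Schur complement of $\mathsf{H}_{MM}$ in $\mathsf{H}$. Here $\zeta_C = \delta \log J$, while $\zeta_C^*$ is the variation of the function $\log C(J)$. Hence
\[ \delta \dot C = - \kappa \, \frac{d \log \psi}{d \log J} \, \frac{\delta C}{C} , \]
and the last pivot is negative at both $J_1$ and $J_2$.

By Lemma \ref{lem:pivots} there is a positive diagonal matrix $D$ such that both zeros of $D v_0$ are stable. They persist as stable zeros of $D v_\eta$ for small $\eta > 0$. By Lemma \ref{lem:rescale}, $D v_\eta$ is a rate equation for $R_Q$ in different units. The rate constants $r(\tau_j)$ are unchanged, since these reactions have empty source.
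\end{proof}

It remains to make mass conserved. We use the standard device of adding a solvent; see for example \cite{BBH}. Let $R_Q^+$ be obtained from $R_Q$ by adding a new species $H$ to each complex as many times as needed to bring it to exactly two molecules.

\begin{thm}
\label{thm:quartic}
From any quartic form $Q(x_1, \dots, x_n)$ with rational coefficients one can compute, in polynomial time, a weakly reversible network $R_Q^+$ of deficiency one, with exactly two molecules in each complex, and reactions $\tau_1, \dots, \tau_n$ of it, such that for all $x \in (0,\infty)^n$:
\begin{itemize}
\item If $Q(x) \ge 0$, every choice of rate constants with $r(\tau_j) = x_j$ gives exactly one steady state in each compatibility class.
\item If $Q(x) < 0$, some choice of rate constants with $r(\tau_j) = x_j$ gives two stable steady states in one compatibility class.
\end{itemize}
\end{thm}

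\begin{proof}
Adding $H$ changes neither the graph of complexes nor $\dim \Gamma$, so the structural claims follow from Lemma \ref{lem:structure}. Since $R_Q$ is full, the compatibility classes of $R_Q^+$ are the level sets of the total concentration.

If $v$ is the vector field of $R_Q$, the old species obey $\dot c = H^2 v(c/H)$ in $R_Q^+$. So the steady states of $R_Q^+$ form one ray for each steady state of $R_Q$, and each ray meets each class once. The first claim thus follows from Lemma \ref{lem:unique}.

For the second, take the rate constants from Lemma \ref{lem:bistable}, and use Lemma \ref{lem:rescale} to multiply the equations of the old species by $1/\epsilon$. This does not change $r(\tau_j)$, as $\tau_j$ now has source $2H$. In the new units $H + \epsilon \sum_\sigma c_\sigma$ is conserved. On the class where it equals $1$ we have
\[ \epsilon \, \dot c = H^2 v(c/H), \qquad H = 1 - \epsilon \sum_\sigma c_\sigma . \]
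The right side depends smoothly on $\epsilon$ and equals $v(c)$ at $\epsilon = 0$. So both stable steady states persist for small $\epsilon > 0$.
\end{proof}

We can now characterize the conditions that bistability can impose on rate constants.

\begin{thm}
\label{thm:universal}
For a set $Z \subseteq (0,\infty)^n$ the following are equivalent:
\begin{enumerate}
\item $Z$ is an open semialgebraic set.
\item There is a reaction network with distinct reactions $\tau_0, \dots, \tau_n$ such that $Z$ is the image of its bistability region under the map
\[ r \mapsto \Big( \frac{r(\tau_1)}{r(\tau_0)}, \dots, \frac{r(\tau_n)}{r(\tau_0)} \Big) . \]
\item There is such a network that is weakly reversible, has deficiency one, has exactly two molecules in each complex, and has exactly one steady state in each compatibility class whenever these ratios lie outside $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
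To see that 1 implies 3, apply Theorem \ref{thm:quartic} to the form $Q(x_0,x,y)$ of Lemma \ref{lem:quartic}, and use its homogeneity. Clearly 3 implies 2. Assume 2. The bistability region is open by the implicit function theorem, and the displayed map is open, so $Z$ is open. It is also described by a first-order formula over the reals with rational coefficients. So 1 follows from Theorem \ref{thm:finiteness}.
\end{proof}

\begin{thm}
\label{thm:complete}
Deciding whether a reaction network is multistationary is $\ER$-complete, and so is deciding whether it is bistable. Both problems remain $\ER$-complete for weakly reversible networks of deficiency one with exactly two molecules in each complex.
\end{thm}

\begin{proof}
Multistationarity asserts the existence of positive $r$, $c$, $c'$ with $v(c) = v(c') = 0$ and $0 \ne c - c' \in \Gamma$. This is an existential sentence of polynomial size, since large exponents can be handled by repeated squaring. Stability can also be stated existentially: by Lyapunov's theorem, a real matrix $\mathsf{A}$ is Hurwitz if and only if $\mathsf{A}^T \mathsf{L}^T \mathsf{L} + \mathsf{L}^T \mathsf{L} \mathsf{A} = -I$ for some square matrix $\mathsf{L}$. So both problems lie in $\ER$.

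By Theorem \ref{thm:strict}, it is $\ER$-hard to decide whether strict polynomial inequalities of bounded degree have a common solution. Writing each variable as a difference of two, we may ask for a positive solution. Lemma \ref{lem:quartic} and Theorem \ref{thm:quartic} produce in polynomial time a network of the stated kind that is bistable if there is a solution, and is not even multistationary otherwise.
\end{proof}

Two examples show what this means without any assumption about complexity classes. First take the inequalities
\[ x_1 < 1/2, \qquad x_2 < x_1^2, \qquad \dots, \qquad x_n < x_{n-1}^2 . \]
We obtain a bistable network of size polynomial in $n$ whose steady states are unique in their classes unless two of its rate constants differ by a factor of more than $2^{2^{n-1}}$. Second, take $Z$ to be a union of $k$ disjoint open intervals with rational endpoints. The set of rate constants giving multistationarity maps continuously onto $Z$, so it has at least $k$ connected components.

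\section{Degenerate steady states}
\label{sec:degenerate}

Let $\mathrm{cap}(R)$ be the supremum, over all rate constants and compatibility classes, of the number of steady states of a network $R$. Let $\mathrm{cap}_{\mathrm{nd}}(R)$ be the same supremum for nondegenerate steady states. The Nondegeneracy Conjecture \cite{JoshiShiu} says that these are equal whenever $\mathrm{cap}(R)$ is finite.

For polynomial maps the analogous statement is easy to refute. Fix $k \ge 3$, put $d = k-1$, and consider the $k$ affinely independent points
\[ p_a = (a, a^2, \dots, a^d) \in \R^d, \qquad a = 0, \dots, d . \]
The polynomial
\[ \rho(z) = \prod_{a=0}^d (z_1 - a)^2 + \sum_{i=2}^d (z_i - z_1^i)^2 \]
vanishes only at these points, and its Hessian there is positive definite. The map
\[ \Phi^0(z) = \rho(z) \cdot (z_1, \dots, z_{d-1}, 1) \]
sends all $k$ points to $0$. Any other value determines $z_1, \dots, z_{d-1}$ and leaves a quadratic equation for $z_d$, so it has at most two preimages.

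If we simply built a network to compute $\Phi^0$, its rate constants would perturb the coefficients and destroy this picture. Instead we imitate $\Phi^0$ by a map that can be stored entirely in the stoichiometry. Choose an open simplex $\Delta$ with rational vertices that contains all the $p_a$, and a closed box $B$ whose interior contains the closure of $\Delta$. Call a function on $B$ \define{logarithmic} if it is a rational linear combination of functions $\log \ell$, where each $\ell$ is affine, has rational coefficients, and is positive on $B$.

\begin{lem}
\label{lem:approx}
Let $g$ be a polynomial with rational coefficients that vanishes at all the $p_a$. There are logarithmic functions $\varphi$, arbitrarily close to $g$ in $C^5(B)$, such that $\varphi - g$ and its derivatives of order at most five vanish at all the $p_a$.
\end{lem}

\begin{proof}
Let $\mathcal{V}$ be the rational vector space of logarithmic functions vanishing at all the $p_a$. Its closure $\overline{\mathcal{V}}$ in $C^5(B)$ is a real vector space. For $u \in \R^{d+1}$, let $\ell_u$ be the affine function with $\ell_u(p_a) = u_a$. We multiply such vectors componentwise. The function
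\[ \log(1 + \ell_{u + u' + uu'}) - \log(1 + \ell_u) - \log(1 + \ell_{u'}) \]
lies in $\mathcal{V}$ for small rational $u,u'$, and hence in $\overline{\mathcal{V}}$ for small real $u,u'$. Replace $u$ by $\lambda u$ and $u'$ by $\lambda' u'$, and differentiate at $\lambda' = 0$. This gives
\[ \frac{\lambda (\ell_{uu'} - \ell_u \ell_{u'})}{1 + \lambda \ell_u} \in \overline{\mathcal{V}} . \]
Taking Taylor coefficients in $\lambda$, we find $\ell_u^i (\ell_{uu'} - \ell_u \ell_{u'}) \in \overline{\mathcal{V}}$ for all $i \ge 0$ and all $u,u'$. Letting $u'$ run through the powers of $u$ and summing, we get $\ell_u^j - \ell_{u^j} \in \overline{\mathcal{V}}$ for all $j \ge 1$. Powers of affine functions span the polynomials, so every polynomial is congruent modulo $\overline{\mathcal{V}}$ to its affine interpolant at the $p_a$. In particular $g \in \overline{\mathcal{V}}$.

Let $\mathcal{J}$ send a function to the list of its derivatives of orders $0$ to $5$ at the $p_a$. These lists are rational for $g$ and for all elements of $\mathcal{V}$. Choose $\varphi_1, \dots, \varphi_m \in \mathcal{V}$ whose images form a basis of $\mathcal{J}(\mathcal{V})$ over $\Q$. If $\varphi \in \mathcal{V}$ is close to $g$, then $\mathcal{J}(g - \varphi)$ is a small rational vector in the real span of this basis. Its coordinates in the basis are therefore small and rational. Adding the corresponding combination of the $\varphi_i$ to $\varphi$ finishes the proof.
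\end{proof}

\begin{lem}
\label{lem:fibers}
There is a map $\Phi \maps \Delta \to \R^d$ with logarithmic components such that $\Phi^{-1}(0) = \{p_0, \dots, p_d\}$, the derivative of $\Phi$ vanishes at these points, and every other fiber has at most two points.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:approx} to each component of $\Phi^0$, with error at most $\epsilon$. Let $\mu(z)$ be the distance from $z$ to the nearest $p_a$. Derivatives of $\Phi - \Phi^0$ of order $j \le 2$ are $O(\epsilon \mu^{5-j})$ on $B$. Since $\rho$ is comparable to $\mu^2$, those of $1/\rho$ are $O(\mu^{-2-j})$. So $(\Phi - \Phi^0)/\rho$ extends to a $C^2$ map of norm $O(\epsilon)$. In other words,
\[ \Phi = \rho \cdot (h_1, \dots, h_d), \]
where $h$ is $C^2$-close to $(z_1, \dots, z_{d-1}, 1)$. As $h_d > 0$, the first two claims follow.

The map $\chi = (h_1/h_d, \dots, h_{d-1}/h_d, z_d)$ is $C^2$-close to the identity on $B$. Fix a closed box $B'$ in the interior of $B$ whose own interior contains the closure of $\Delta$. For small $\epsilon$, the map $\chi$ is injective, $\chi(\Delta) \subseteq B'$, and $\chi^{-1}$ is defined and $C^2$-close to the identity on $B'$. Since $\partial^2 \rho/\partial z_d^2 = 2$, the function $\Phi_d \circ \chi^{-1}$ is then strictly convex in the last coordinate.

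Suppose $\Phi(z) = \theta \ne 0$. Then $\theta_d > 0$, and the first $d-1$ coordinates of $\chi(z)$ are $\theta_i/\theta_d$. By strict convexity there are at most two possibilities for the last.
\end{proof}

The link between steady states and products of linear forms is a form of Gale duality \cite{BihanSottile}. We run it backward, to build a network from $\Phi$.

\begin{thm}
\label{thm:degenerate}
For every $k \ge 3$ there is a bimolecular reaction network $R$ with $\mathrm{cap}(R) = k$ and $\mathrm{cap}_{\mathrm{nd}}(R) = 2$. Thus the Nondegeneracy Conjecture is false. The number $2$ cannot be lowered: every network with $2 \le \mathrm{cap}(R) < \infty$ has $\mathrm{cap}_{\mathrm{nd}}(R) \ge 2$.
\end{thm}

\begin{proof}
For $u \in (0,\infty)^{d+1}$ put $L_0(u) = u_0 + \cdots + u_d$, and let $z(u) \in \Delta$ be the point with barycentric coordinates $u/L_0(u)$. For each affine function $\ell$ occurring in $\Phi$, the function $\ell(z(u))$ is a constant times $L_j(u)/L_0(u)$, where $L_j$ is a linear form with positive integer coefficients. So, after multiplying $\Phi$ by a positive integer, there are integers $w_{ij}$ with
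\[ \exp \Phi_i(z(u)) = \textrm{const} \cdot \prod_{j \ge 0} L_j(u)^{w_{ij}} \qquad (1 \le i \le d) . \]
Put $w_{00} = 1$ and $w_{0j} = 0$ for $j > 0$. The positive solutions of
\begin{equation}
\label{eq:gale}
\prod_j L_j(u)^{w_{ij}} = \theta_i \qquad (0 \le i \le d)
\end{equation}
then correspond bijectively to a fiber of $\Phi$, and every fiber arises for some positive $\theta$.

Our network has species $A_0, \dots, A_d$, and a species $X_j$ with a reaction $X_j \to 0$ for each form $L_j$. For each $i$ it has a chain of reactions, with its own intermediates,
\[ A_i \to A_i + T_1, \qquad T_1 \to X_{j_1} + T_2, \qquad \dots, \qquad T_q \to X_{j_q}, \]
which releases each $X_j$ as many times as the coefficient of $u_i$ in $L_j$. For each $i$ it also has separate binding networks for
\[ y_i^+ = A_i + 2X_0 + \sum_{w_{ij} > 0} w_{ij} X_j, \qquad y_i^- = 2X_0 + \sum_{w_{ij} < 0} |w_{ij}| X_j , \]
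and the two reactions
\[ [y_i^+] \to [y_i^+] + A_i, \qquad\qquad [y_i^-] + A_i \to [y_i^-] . \]
This network is bimolecular and full.

Fix any rate constants, and let $u_i$ be the flux of the first reaction in the $i$th chain. This is a constant multiple of $A_i$. Consider the steady state equations of all species other than the $A_i$. Only binding reactions affect the bound species, so by triangularity all binding currents vanish. Every step of the $i$th chain has flux $u_i$, and $X_j$ is a constant multiple of $L_j(u)$. These equations therefore have a unique positive solution $c(u)$, and $u \mapsto c(u)$ is a smooth embedding.

The $A_i$ component of $v(c(u))$ is a positive function times $\prod_j L_j(u)^{w_{ij}} - \theta_i$, where $\theta_i > 0$ depends only on the rate constants. We can give $\theta$ any positive value by adjusting the last two reactions for each $i$. So the steady states are the solutions of \eqref{eq:gale}. By Lemma \ref{lem:fibers} there are either at most two of them or exactly $k$, and the latter case occurs. In that case $d\Phi = 0$ at each one, so the derivative of $u \mapsto v(c(u))$ has rank at most one there, and $dv$ is singular. Hence $\mathrm{cap}(R) = k$ and $\mathrm{cap}_{\mathrm{nd}}(R) \le 2$.

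It remains to prove the last assertion, which is close to results in \cite{FHP}. Let $R$ be any network with $2 \le \mathrm{cap}(R) < \infty$. Let $\mathcal{M}$ be the set of pairs $(r,c)$ where $c$ is a steady state for $r$. Replacing $r$ by the fluxes identifies $\mathcal{M}$ with an open subset of $\ker \mathsf{N} \times \R^S$. The map
\[ \pi \maps \mathcal{M} \to \R^T \times \R^S/\Gamma, \qquad \pi(r,c) = (r, c + \Gamma) \]
goes between manifolds of equal dimension, and its regular points are the nondegenerate steady states. Its fibers are finite, so by the constant rank theorem its regular points are dense.

Take two points in one fiber. Surround them by disjoint closed balls containing no other point of that fiber. On each ball, $\pi$ has a constant Brouwer degree over nearby values. If both degrees are nonzero, any nearby regular value has a preimage in each ball. Suppose instead that one degree is zero. By density and Sard's theorem, some nearby regular value has a preimage in that ball, and since the signs sum to zero it has at least two. Either way $\mathrm{cap}_{\mathrm{nd}}(R) \ge 2$.
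\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Theorem \ref{thm:complete} locates the limit of classical deficiency theory quite precisely. Networks of deficiency zero are never multistationary. Feinberg's regularity conditions for deficiency one \cite{Feinberg1995} are that the reaction vectors be positively dependent, that each connected component contain one terminal strong component, and that adjacent complexes in a terminal strong component form a cut pair. Weak reversibility implies the first two. Our networks violate only the third, through the long cycles in the linear network. Allowing these cycles takes us from linear inequalities to arbitrary polynomial ones.

Theorem \ref{thm:quartic} can be seen as a converse to the method of \cite{CFMW}. That method turns a network into a polynomial whose sign must be studied, and one might have hoped that the sign problems so obtained are special. In fact the sign problem for every quartic form is a multistationarity problem. Similarly, there has been recent work on when the region of multistationarity is connected \cite{TelekFeliu} or disconnected \cite{KaihnsaWang}. Theorem \ref{thm:universal} shows that results about its shape must rely on more than weak reversibility, low deficiency, bimolecularity and conservation of mass. This contrasts with permanence, for which weak reversibility alone has recently been shown to suffice \cite{OpenAI}.

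Our networks were designed for the proof, and we make no claim about the difficulty of the particular networks found in cells. We have also left some natural classes untreated. We do not know whether Theorem \ref{thm:complete} holds for reversible networks, or for those in which every species flows in and out. The networks in Theorem \ref{thm:degenerate} are not weakly reversible, so the Nondegeneracy Conjecture might survive under that hypothesis.

\appendix
\section{Semialgebraic sets and time scales}
\label{sec:appendix}

We collect here three known results. The first combines the Tarski--Seidenberg theorem with the finiteness theorem for open semialgebraic sets \cite[Sec.\ 2.7]{BCR}, in the form that keeps track of the field of coefficients \cite{Delzell}.

\begin{thm}
\label{thm:finiteness}
An open subset of $\R^n$ that is defined by a first-order formula in the language of ordered fields, with rational coefficients, is a finite union of sets $\{g_1 > 0, \dots, g_m > 0\}$ with $g_i \in \Q[x_1, \dots, x_n]$.
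\end{thm}

The class \define{$\ER$} consists of the decision problems that reduce in polynomial time to deciding the truth of a sentence $\exists x \in \R^n \; \varphi(x)$, where $\varphi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients. A problem in this class is \define{$\ER$-complete} if every other one reduces to it. It is known that $\mathrm{NP} \subseteq \ER \subseteq \mathrm{PSPACE}$. For the following see \cite{Matousek,SS2017}.

\begin{thm}
\label{thm:strict}
Deciding whether finitely many strict polynomial inequalities with integer coefficients have a common real solution is $\ER$-complete, even when the degrees are bounded by a suitable absolute constant.
\end{thm}

Finally, consider a real square matrix partitioned into blocks, with square blocks on the diagonal. Its first \define{pivot} is the first diagonal block. If this is invertible, the remaining pivots are by definition those of its Schur complement.

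\begin{lem}
\label{lem:pivots}
Suppose finitely many real square matrices are partitioned in the same way, and all their pivots are Hurwitz. Then there is one positive diagonal matrix $D$ such that $D \mathsf{A}$ is Hurwitz for each of these matrices $\mathsf{A}$.
\end{lem}

\begin{proof}
If $\mathsf{A}_{11}$ and $\mathsf{A}_{22} - \mathsf{A}_{21} \mathsf{A}_{11}^{-1} \mathsf{A}_{12}$ are Hurwitz, then so is
\[ \begin{pmatrix} \mathsf{A}_{11} & \mathsf{A}_{12} \\ \epsilon \mathsf{A}_{21} & \epsilon \mathsf{A}_{22} \end{pmatrix} \]
for all sufficiently small $\epsilon > 0$. This is the basic fact about linear systems with two time scales \cite[Ch.\ 2]{KKO}. Scaling the rows below the first block scales the rows of the Schur complement in the same way. So the lemma follows by induction on the number of blocks.
\end{proof}

\end{document}
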